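# Optimal regularity criteria for elliptic systems with critical gradient growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Jiang proved that $W^{1,n}$ weak solutions of $|\Delta u|\le\Lambda|\nabla u|^2$ are regular when $n\ge3$. We show that $W^{1,n}$ can be replaced by $W^{s,n/s}$ for any $s\in(0,1)$, and even by the condition $\|u(\cdot+h)-u\|_{n/s}=o(|h|^s)$. The result also holds for polyharmonic systems, for bounded measurable coefficients and for $q$-Laplace systems. With $O(|h|^s)$ in place of $o(|h|^s)$, solutions can be discontinuous everywhere. We also show that a $W^{1,p}$ solution, $2<p<n$, is regular if its $B^0_{\infty,\infty}$ seminorm is at most $c(p-2)/\Lambda$, and that this rate is sharp. Both problems posed by He and Jiang are settled.

## 1. Introduction

### Previous results

Consider weak solutions $u:\Omega\subset\mathbb R^n\to\mathbb R^K$ of

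$$\Delta u=Q(x,u,\nabla u),\qquad |Q(x,y,z)|\le\Lambda|z|^2, \tag{1.1}$$

with no structural assumption on $Q$.

Solutions of small oscillation are regular [HW]. General bounded $W^{1,2}$ solutions can be discontinuous (Frehse [F]). They can be singular on any compact set when $n=2$ (Petraszczuk [P]), and everywhere when $n=3$ (Rivière [R]).

Extending a theorem of Bethuel [B] on harmonic maps, He and Jiang [HJ] proved that $W^{1,n}$ solutions of (1.1) are regular for $n\ge3$. They proved the same for $W^{2,n/2}$ solutions of a fourth order analogue for $n\ge5$. Their argument only needs $\nabla u$ to be small in $L^{n,\infty}$. With Adams's inequality [A] it extends, as they anticipated, to gradients that are small in a scale-invariant Morrey space of exponent $p>2$.

Rivière and Strzelecki [RS] obtained regularity from smallness in BMO, for $q$-Laplace systems with critical growth, under an a priori assumption on second derivatives. These are the best structure-free criteria known to me.

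### Setting

Let $\Lambda>0$. We treat two classes of systems, each with a natural exponent $q$. **Throughout, $n>q$.**

**(I) Polyharmonic systems.** Let $m\ge1$, $q=2m$ and $G=\max_{1\le j\le m}|\nabla^ju|^{1/j}$. A weak solution is a map $u\in W^{m,2}_{\rm loc}$ with $G\in L^{q}_{\rm loc}$ and

$$\Delta^mu=\sum_{|\alpha|<m}\partial^\alpha F_\alpha,\qquad |F_\alpha|\le\Lambda G^{2m-|\alpha|}.$$

The cases $m=1,2$ contain the two systems of [HJ].

Here *regular* means $u\in W^{m,\infty}_{\rm loc}$. Linear $L^p$ theory then gives $u\in C^{m,\gamma}_{\rm loc}$ for all $\gamma<1$. If the $F_\alpha$ are smooth functions of $(x,u,\dots,\nabla^mu)$, Schauder theory gives $u\in C^\infty$.

**(II) Rough and degenerate systems.** Let $q>1$ and $G=|\nabla u|$. A weak solution is a map $u\in W^{1,q}_{\rm loc}$ with

$$-\operatorname{div}\mathcal A(x,\nabla u)=f,\qquad |f|\le\Lambda|\nabla u|^q .$$

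The Carathéodory field $\mathcal A$ satisfies

$$|\mathcal A(x,\xi)|\le L|\xi|^{q-1},\qquad(\mathcal A(x,\xi)-\mathcal A(x,\xi'))\cdot(\xi-\xi')\ge L^{-1}(|\xi|+|\xi'|)^{q-2}|\xi-\xi'|^2 .$$

We also assume that, for some $\nu\in(0,1]$, every $W^{1,q}$ solution of $\operatorname{div}\mathcal A(x,\nabla h)=0$ in a ball $B_r\subset\Omega$ satisfies

$$\int_{B_{\theta r}}|\nabla h|^q\le L\theta^{n-q+q\nu}\int_{B_r}|\nabla h|^q\qquad(0<\theta<1). \tag{1.2}$$

By the De Giorgi–Nash theorem, this covers $D_i(a^{ij}D_ju)$ with bounded measurable, uniformly elliptic $a^{ij}$. It also covers the $q$-Laplace system, for which (1.2) holds with $\nu=1$ [U, AF2]. Here *regular* means locally Hölder continuous.

### New results

**Theorem A.** *Let $u$ be a weak solution of (I) or (II). Suppose that, for some $s\in(0,1)$, we have $u\in L^{n/s}_{\rm loc}$ and*

$$\|u(\cdot+h)-u\|_{L^{n/s}(D)}=o(|h|^s)\quad\text{as }h\to0,\quad\text{for every }D\Subset\Omega. \tag{1.3}$$

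*Then $u$ is regular. In particular, every weak solution in $W^{s,n/s}_{\rm loc}$ is regular.*

By density of smooth functions, (1.3) holds in $W^{s,n/s}$ and in every Besov space $B^s_{n/s,t}$ with $t<\infty$. Locally $W^{2,n/2}\subset W^{1,n}\subsetneq W^{s,n/s}$, so Theorem A contains both regularity theorems of [HJ]. It assumes no integrability of the gradient beyond the energy class.

Write $\langle g\rangle_B$ for the mean of $g$ over $B$. An *atom* on $B_r(x)$ is a function $\psi\in C_c^\infty(B_r(x))$ with $\int\psi=0$ and $|\nabla\psi|\le r^{-n-1}$. Put

$$[u]_D=\sup\Big\{\Big|\int u\psi\Big|:\ \psi\text{ is an atom on a ball contained in }D\Big\}.$$

This is a local $B^0_{\infty,\infty}$ seminorm. It is controlled by the BMO and Morrey seminorms:

$$[u]_D\le C\sup_{B\subset D}\langle|u-\langle u\rangle_B|\rangle_B\le C\sup_{B_r(x)\subset D}r\langle|\nabla u|\rangle_{B_r(x)}. \tag{1.4}$$

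**Theorem B.** *For each $p>q$ there is $\delta_0>0$, depending only on $p$ and the constants of the system, with the following property. If $u$ is a weak solution of (I) or (II), $B\Subset\Omega$ is a ball, $G\in L^p(B)$ and $[u]_B\le\delta_0$, then $u$ is regular in $B$.*

*For (II), and for (I) with $m=1$, one can take*

$$\delta_0=c\,\min(p-q,1)/\Lambda,$$

*with $c>0$ independent of $p$ and $\Lambda$.*

The size of $\|G\|_{L^p}$ plays no role. The next two theorems show that these results are sharp already for (1.1).

**Theorem C.** *For $2<p<n$, the system $\Delta z=-(1+i)z|\nabla z|^2$ has a discontinuous weak solution $z\in W^{1,p}(B_1,\mathbb S^1)$ for which all three quantities in (1.4), with $D=B_1$, are at most $C_n(p-2)$.*

**Theorem D.** *Let $n\ge3$ and let $S\subset B_1$ be relatively closed; $S=B_1$ is allowed. There are a smooth $Q$ with $|Q(x,y,z)|\le C_n|z|^2$ and a weak solution $u:B_1\to(\mathbb S^1)^{n+2}$ of (1.1) such that:*

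1. *$\nabla u\in L^{n,\infty}$, and $\|u(\cdot+h)-u\|_{L^{n/s}}=O(|h|^s)$ for every $s\in(0,1)$.*
2. *$u$ is smooth on $B_1\setminus S$, and no representative of $u$ is continuous at any point of $S$.*
3. *If $S$ is nowhere dense, then for every $p\in[2,n)$,*

$$\lim_{r\to0}r^{p-n}\int_{B_r(x)}|\nabla u|^p=0\quad\text{for every }x\in B_1. \tag{1.5}$$

So $o$ cannot be replaced by $O$ in Theorem A. The endpoint $s=0$, that is $u\in{\rm VMO}$, also fails: add dummy variables to Frehse's planar example. That example also shows that $n>q$ is needed.

**Corollary E (the two problems in [HJ, §6]).**

(a) *For $n\ge3$, $W^{1,n}$ solutions of $D_i(a^{ij}D_ju)=Q(x,u,\nabla u)$, with $Q$ as in (1.1), are Hölder continuous for all bounded measurable, uniformly elliptic $a^{ij}$. Problem 6.2 asks this for $a^{ij}\in W^{1,n}\cap L^\infty$.*

(b) *Let $2<p<n$. The singular sets of $W^{1,p}$ solutions of systems (1.1) satisfying (1.5) are exactly the relatively closed nowhere dense subsets of $B_1$. So Problem 6.1, which asks whether (1.5) implies Hölder continuity, has a negative answer. The answer is positive if the limit in (1.5) is locally uniform.*

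Theorem A will follow from Theorem B and a gain of integrability.

**Proposition F.** *Let $u\in L^\ell_{\rm loc}$ be a weak solution of (I) or (II). Suppose that $\|u(\cdot+h)-u\|_{L^\ell(D)}=O(|h|^s)$ for all $D\Subset\Omega$, where $0<s<1$ and $q<s\ell<\infty$. Then each $D\Subset\Omega$ admits $p>q$ with $G\in L^p(D)$.*

**Credit for methods.** Section 2 uses Hedberg's choice of radius [H], in the style of the pointwise interpolation inequalities of [MS]. Section 3 uses Lipschitz truncation [AF1, L], modified by capping the smoothing radius. Taking the logarithm of a potential in Section 5 follows [F, P]. The orthogonal perturbations in Section 6 are in the spirit of Nash's $C^1$ embedding construction.

**Notation.** Fix a radial mollifier $0\le\phi\in C_c^\infty(B_1)$ with $\int\phi=1$, and put $\phi_r=r^{-n}\phi(\cdot/r)$. The centred maximal operator is $M$, and $M_\rho$ is its restriction to radii at most $\rho$. We use the standard bounds

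$$|\{Mg>\lambda\}|\le\frac{C_n}\lambda\int_{\{|g|>\lambda/2\}}|g|,\qquad\|Mg\|_t\le \frac{C_nt}{t-1}\|g\|_t\quad(t>1). \tag{1.6}$$

## 2. Polyharmonic systems

Let $\Gamma=c|x|^{2m-n}$ be the fundamental solution of $\Delta^m$. Let $E=\chi\Gamma$, where $\chi\in C_c^\infty(B_1)$ equals $1$ near $0$. Then $\Delta^mE$ is the Dirac mass minus a function $\Psi\in C_c^\infty(B_1)$. Put $E_r=r^{2m-n}E(\cdot/r)$ and $\Psi_r=r^{-n}\Psi(\cdot/r)$. At distance greater than $r$ from $\partial\Omega$,

$$u=\Psi_r*u+\sum_{|\alpha|<m}\partial^\alpha E_r*F_\alpha .$$

For $l\le2m-1$ we have $|\nabla^lE_r|\le C|x|^{2m-l-n}1_{B_r}$. Summing over dyadic annuli gives $|\nabla^lE_r*F|\le Cr^{2m-l}M_rF$.

Put $g=G^{2m}$ and $H=(M_\rho g(x))^{1/(2m)}$. By Hölder's inequality, for a.e. $x$, all $0<r\le\rho<\operatorname{dist}(x,\partial\Omega)$ and $1\le j\le m$,

$$|\nabla^ju(x)|\le|\nabla^j\Psi_r*u(x)|+C\Lambda H^j\sum_{k=0}^{m-1}(rH)^{2m-k-j}. \tag{2.1}$$

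To get a single null set, take rational $r$ first and then use continuity in $r$. Note that every exponent $2m-k-j$ is at least $1$.

### Proof of Theorem B for (I)

Let $[u]_B\le\delta$ with $\delta>0$. Let $B_\rho(x)\subset B$ and $\tau>0$, and take $r=\min(\rho,\tau/H)$ in (2.1). The first term on the right is estimated as follows.

- If $r=\tau/H$, it is at most $C\delta r^{-j}=C\delta\tau^{-j}H^j$, because the components of $r^j\nabla^j\Psi_r$ are bounded multiples of atoms.
- If $r=\rho$, it equals $|\Psi_\rho*\nabla^ju(x)|\le C\langle g\rangle_{B_\rho(x)}^{j/(2m)}$.

Hence

$$g(x)\le\varepsilon M_\rho g(x)+C\langle g\rangle_{B_\rho(x)},\qquad\varepsilon=C\max_j\Big(\delta\tau^{-j}+\Lambda\sum_k\tau^{2m-k-j}\Big)^{2m/j}. \tag{2.2}$$

Choosing first $\tau$ and then $\delta$ small makes $\varepsilon$ as small as we wish. For $m=1$, the choice $\tau=(\delta/\Lambda)^{1/2}$ gives $\varepsilon=C\Lambda\delta$.

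Let $d=\operatorname{dist}(\cdot,\mathbb R^n\setminus B)$ and $w=d^ng$, extended by zero. Take $\rho=d(x)/2$ in (2.2). Since $d\ge d(x)/2$ on $B_\rho(x)$, we obtain

$$w\le2^n\varepsilon Mw+b,\qquad b=C\int_Bg .$$

Put $w_0=(w-2b)_+$, so that $Mw\le Mw_0+2b$. If $2^n\varepsilon\le\frac12$, then

$$w_0\le2^n\varepsilon Mw_0 .$$

Since $w_0\in L^{p/q}(\mathbb R^n)$, (1.6) forces $w_0=0$ as soon as $\varepsilon\le c_n(p-q)/p$. Thus $G$ is locally bounded in $B$, and $\sup_{\frac12B}G^{2m}\le C\langle G^{2m}\rangle_B$. For $m=1$, the stated $\delta_0$ follows from $(p-2)/p\ge\frac13\min(p-2,1)$. ∎

### Proof of Proposition F for (I)

Fix $D\Subset\Omega$ and $0<\rho<\operatorname{dist}(D,\partial\Omega)$. Choose $\sigma>0$ with $(s-m\sigma)\ell>2m$, and put $\kappa=\sigma/(m+2)$. For large $\lambda$, take $r=\lambda^{-1-\sigma}$.

Where $H\le\lambda^{1+\kappa}$ we have $rH\le1$. There the last term of (2.1) is at most

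$$C\Lambda rH^{j+1}\le C\Lambda\lambda^{j-\kappa}\le\lambda^j/2 .$$

Since $\nabla^j\Psi_r$ has mean zero, the hypothesis gives $\|\nabla^j\Psi_r*u\|_{L^\ell(D)}\le Cr^{s-j}$. By (1.6) and Chebyshev's inequality,

$$\begin{aligned}|D\cap\{G>\lambda\}|&\le|D\cap\{H>\lambda^{1+\kappa}\}|+C\sum_{j=1}^m(r^{s-j}\lambda^{-j})^\ell\\&\le C\lambda^{-2m(1+\kappa)}+C\lambda^{-(s-m\sigma)\ell}.\end{aligned}$$

Both decay exponents exceed $2m$, which proves the claim. ∎

## 3. Rough and degenerate systems

Equation (II) may be tested with any $\varphi\in W^{1,q}$ of compact support in $\Omega$ such that $|f||\varphi|\in L^1$. For bounded $\varphi$ this follows by mollification. In general, truncate the components and use dominated convergence.

### 3.1 A truncation

Let $v\in W^{1,q}(\mathbb R^n)$ have compact support, let $|\nabla v|\le g\in L^q$, and put $N=Mg$. For $\lambda>0$, let $d_\lambda$ be the distance to the nonempty closed set $\{N\le\lambda\}$. For $r>0$ define

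$$V(x,t)=\phi_t*v(x),\qquad V(x,0)=v(x),\qquad v_{\lambda,r}(x)=V\big(x,\min(d_\lambda(x),r)\big).$$

**Lemma 1.**

(a) *For $t>0$ we have $|\nabla_{x,t}V(x,t)|\le CN(x)$. If also $t\ge d_\lambda(x)$, then $|\nabla_{x,t}V(x,t)|\le C\lambda$.*

(b) *$v_{\lambda,r}$ has a Lipschitz representative with compact support, and $|\nabla v_{\lambda,r}|\le C\lambda+|\nabla\phi_r*v|$ a.e. Moreover, $v_{\lambda,r}=v$ and $\nabla v_{\lambda,r}=\nabla v$ a.e. on $\{N\le\lambda\}$.*

*Proof.* Differentiating $V=\int\phi(z)v(x-tz)\,dz$ gives $|\nabla_{x,t}V|\le C\langle g\rangle_{B_t(x)}$. If $t\ge d_\lambda(x)$, then $B_t(x)\subset B_{2t}(y)$ for some $y$ with $N(y)\le\lambda$. This proves (a).

For $0<\tau<r$, let $\rho_\tau=\max(\tau,\min(d_\lambda,r))$, a $1$-Lipschitz function. The gradient of $V(x,\rho_\tau(x))$ equals $\nabla\phi_r*v$ a.e. on $\{d_\lambda\ge r\}$. Elsewhere $\rho_\tau\ge d_\lambda$, so the gradient is at most $C\lambda$ by (a). These functions converge a.e. to $v_{\lambda,r}$ as $\tau\to0$, and the gradient bound passes to the limit. The remaining statements follow from the definition. ∎

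### 3.2 Proof of Proposition F for (II)

In this proof constants may depend on $u$.

**Localization.** Take $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, $\eta=1$ on $D$ and $\eta^{q-1}\in C^1$. Put

$$v=\eta u,\quad b=|u||\nabla\eta|\in L^\ell,\quad g=\eta|\nabla u|+b,\quad N=Mg,\quad P=\eta^{q-1}\mathcal A(x,\nabla u).$$

Then $\|v(\cdot+h)-v\|_\ell\le C|h|^s$, and

$$\operatorname{div}P\in L^1(\mathbb R^n),\qquad|P|\le LN^{q-1},\qquad P\cdot\nabla v\ge cg^q-Cb^q .$$

**Testing between two levels.** Choose $\sigma>0$ with $(s-\sigma)\ell>q$. Let $T>1$, $\lambda\ge1$ and $r=\lambda^{-1-\sigma}$, and put

$$\varphi=v_{T\lambda,r}-v_{\lambda,r}.$$

We have $d_{T\lambda}\le d_\lambda$. So $\varphi(x)=0$ if $d_{T\lambda}(x)\ge r$. Otherwise $-\varphi(x)$ is the integral of $\partial_tV$ over a subinterval of $[d_{T\lambda}(x),r]$. Lemma 1(a) gives $|\varphi|\le CT\lambda r$, and therefore

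$$\Big|\int P\cdot\nabla\varphi\Big|\le CT\lambda^{-\sigma}.$$

By Lemma 1(b),

$$\int_{\{\lambda<N\le T\lambda\}}P\cdot\nabla v=\int P\cdot\nabla\varphi+\int_{\{N>\lambda\}}P\cdot\nabla v_{\lambda,r}-\int_{\{N>T\lambda\}}P\cdot\nabla v_{T\lambda,r}.$$

Put $\beta=|\nabla\phi_r*v|$ and $J(\lambda)=\lambda\int_{\{N>\lambda\}}N^{q-1}$. We obtain

$$\int_{\{\lambda<N\le T\lambda\}}g^q\le C\Big(J(\lambda)+J(T\lambda)+T\lambda^{-\sigma}+\int_{\{N>\lambda\}}b^q+\int_{\{\beta>\lambda\}}N^{q-1}\beta\Big).$$

The last two integrals are bounded by negative powers of $\lambda$. For the first, use Hölder's inequality with $\ell>q$ and $|\{N>\lambda\}|\le C\lambda^{-q}$. For the second, use Hölder's inequality with $N\in L^q$ and

$$\int_{\{\beta>\lambda\}}\beta^q\le\lambda^{q-\ell}\|\beta\|_\ell^\ell\le C\lambda^{q-\ell}r^{(s-1)\ell}\le C\lambda^{q-(s-\sigma)\ell}.$$

So there are $\kappa>0$ and $C_0$, both independent of $T$, such that

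$$\int_{\{\lambda<N\le T\lambda\}}g^q\le C_0\big(J(\lambda)+J(T\lambda)\big)+C_T\min(1,\lambda^{-\kappa}). \tag{3.1}$$

After enlarging $C_T$, this also holds for $0<\lambda<1$, since $g\in L^q$.

**Summing over levels.** Let $0<\varepsilon<\min(1,\kappa)$ and $k\ge1$. Put $\omega(\lambda)=\min(\lambda,k)^\varepsilon$ and $I_k=\int g^q\omega(g)<\infty$. By the weak-type bound in (1.6),

$$\int N^q\omega(N)\le C\int g\int_0^{2g}\lambda^{q-2}\omega(\lambda)\,d\lambda\,dx\le C_1I_k,\qquad C_1=C_1(n,q).$$

Integrate (3.1) against $\omega(\lambda)\,d\lambda/\lambda$ on $(0,\infty)$. Each of the two $J$ terms contributes at most $\int N^q\omega(N)$. On the left, use $\omega(N/T)\ge T^{-\varepsilon}\omega(g)$. This gives

$$T^{-\varepsilon}(\log T)\,I_k\le2C_0C_1I_k+C_{T,\varepsilon}.$$

Fix $T$ with $\log T=4C_0C_1+2$, and then $\varepsilon$ with $T^\varepsilon\le2$. It follows that $I_k\le C_{T,\varepsilon}$. Letting $k\to\infty$ gives $g\in L^{q+\varepsilon}$. ∎

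### 3.3 A Caccioppoli inequality

For the rest of Section 3, constants depend only on $n,K,q,L,\nu$ and on any displayed subscripts.

**Lemma 2.** *There is $\varepsilon_0\in(0,1)$ with the following property. Let $u\in W^{1,p}(B)$ solve (II), where $p=q+\varepsilon$ and $0<\varepsilon\le\varepsilon_0$. Suppose $[u]_B\le\delta$ and $0<\mu:=\Lambda\delta/\varepsilon\le\varepsilon_0$. Then, whenever $B_{2r}(x)\subset B$,*

$$\langle|\nabla u|^p\rangle_{B_r(x)}^{1/p}\le C\min\big(\delta/r,\ \langle|\nabla u|\rangle_{B_{2r}(x)}\big). \tag{3.2}$$

*Proof.* The hypotheses are invariant under translation and dilation, so suppose first that $B_4\subset B$. Take $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Put

$$a=\int u\phi,\qquad v=\eta(u-a),\qquad N=M|\nabla v|,$$

$$X=\|\nabla u\|_{L^p(B_4)},\qquad Y=\|u-a\|_{L^p(B_2)},\qquad Z=\min(\delta,\|\nabla u\|_{L^1(B_4)}).$$

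For $0<\gamma\le1$ and $x\in B_2$, the function $\phi_\gamma(x-\cdot)-\phi$ is $C_\gamma$ times an atom on $B_4$. Together with Poincaré's inequality, this gives $|\phi_\gamma*u-a|\le C_\gamma Z$ on $B_2$. Also $\|u-\phi_\gamma*u\|_{L^p(B_2)}\le\gamma X$. Hence

$$Y\le\gamma X+C_\gamma Z. \tag{3.3}$$

In particular, $Y\le CX$ and $\|N\|_p\le CX$.

*Step 1: $[v]_{\mathbb R^n}\le C\delta$.* Let $\psi$ be an atom on a ball $B_r(y)$ that meets $B_2$, and put $e=\int\eta\psi$.

If $r\ge\frac12$, then $\int v\psi=\int u(\eta\psi-e\phi)$, and $\eta\psi-e\phi$ is a bounded multiple of an atom on $B_2$.

If $r<\frac12$, then $|e|\le Cr$ and

$$\int v\psi=\int u\,\big(\eta\psi-e\phi_r(\cdot-y)\big)+e\,\big(\phi_r*u(y)-a\big).$$

The first term pairs $u$ with a bounded multiple of an atom on $B_r(y)\subset B_4$. Telescoping over dyadic radii gives $|\phi_r*u(y)-a|\le C\delta\log(2/r)$. Both terms are therefore at most $C\delta$.

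*Step 2: testing.* By Step 1, $|\nabla_{x,t}V|\le C\delta/t$. For $\lambda>0$, put $v_\lambda=v_{\lambda,\delta/\lambda}$. Lemma 1 gives $|\nabla v_\lambda|\le C\lambda$. It also gives, a.e. on $\{N>\lambda\}$,

$$|v-v_\lambda|\le C\int_0^{\delta/\lambda}\min(N,\delta/t)\,dt=C\delta\big(1+\log(N/\lambda)\big).$$

Outside $B_3$ we have $V(x,t)=0$ for $t\le1$, so $|v_\lambda|\le C\|v\|_1$ there.

Take $\zeta\in C_c^\infty(B_4)$ with $\zeta=1$ on $B_3$, and test (II) with $\zeta(v-v_\lambda)=v-\zeta v_\lambda$. This is admissible because $|\nabla u|^qN^\varepsilon\in L^1(B_4)$. The test function and its gradient vanish a.e. outside $O_\lambda=B_4\cap\{N>\lambda\}$. With $w=|u-a|1_{B_2}+\|v\|_1$, we get

$$\int_{O_\lambda}\eta|\nabla u|^q\le C\int_{O_\lambda}|\nabla u|^{q-1}(\lambda+w)+C\Lambda\delta\int_{O_\lambda}|\nabla u|^q\Big(1+\log\frac N\lambda\Big).$$

Integrate against $\varepsilon\lambda^{\varepsilon-1}d\lambda$, using $\int_0^N\varepsilon\lambda^{\varepsilon-1}\log(N/\lambda)\,d\lambda=N^\varepsilon/\varepsilon$. The result is

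$$\int\eta|\nabla u|^qN^\varepsilon\le C\int_{B_4}|\nabla u|^{q-1}(\varepsilon N^{1+\varepsilon}+wN^\varepsilon)+C\mu\int_{B_4}|\nabla u|^qN^\varepsilon .$$

Since $N\ge|\nabla u|$ a.e. on $B_1$, Hölder's inequality yields

$$\int_{B_1}|\nabla u|^p\le C(\varepsilon+\mu)X^p+CYX^{p-1}.$$

Let $\kappa\in(0,1)$. By (3.3) and Young's inequality, if $\varepsilon_0$ is small in terms of $\kappa$, then

$$\|\nabla u\|_{L^p(B_1)}\le\kappa X+C_\kappa Z. \tag{3.4}$$

*Step 3: absorption.* Fix a ball $B'\subset B$ of radius $R$. Let $\Theta$ be the supremum of $r^n\langle|\nabla u|^p\rangle^{1/p}_{B_r(x)}$ over all balls with $B_{2r}(x)\subset B'$. It is finite because $\nabla u\in L^p(B)$.

Cover such a ball $B_r(x)$ by at most $C_n$ balls $B_{r/8}(y)$ with $y\in B_r(x)$. Each $B_{r/2}(y)$ is again admissible in the supremum. Applying the rescaled form of (3.4) to these balls gives

$$\Theta\le C\kappa\Theta+C_\kappa\min\Big(\delta R^{n-1},\int_{B'}|\nabla u|\Big).$$

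Fix $\kappa$ with $C\kappa\le\frac12$. Taking $B'=B_{2r}(x)$ proves (3.2). ∎

### 3.4 Proof of Theorem B for (II)

Let $\delta=c\min(p-q,1)/\Lambda$ and $\varepsilon=\min(p-q,\varepsilon_0)$, and then replace $p$ by $q+\varepsilon$. We have $\mu=\Lambda\delta/\varepsilon\le c/\varepsilon_0$, so Lemma 2 applies when $c$ is small.

Fix concentric balls $B_r\subset B_{2r}\subset B$. Put $\mathcal E(t)=\int_{B_t}|\nabla u|^q$ and $g=|\nabla u|^q1_{B_r}$. The first bound in (3.2) gives

$$\int_{B_t(y)}g\le C\delta^qt^{n-q}\qquad(y\in B_r,\ t>0).$$

For $t\le r/2$ we apply it on $B_t(y)$, and for $t>r/2$ on $B_r$.

Let $\mathcal Ig=|x|^{1-n}*g$. Splitting this integral at radius $t$ gives $\mathcal Ig\le C(tMg+\delta^qt^{1-q})$ on $B_r$. Optimizing in $t$,

$$\mathcal Ig\le C\delta(Mg)^{1-1/q}\quad\text{on }B_r .$$

By (1.6) and the second bound in (3.2),

$$\int_{B_r}Mg\le|B_r|^{1-q/p}\|Mg\|_{p/q}\le C\varepsilon^{-1}\mathcal E(2r).$$

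By the theory of monotone operators, there is $h\in u+W_0^{1,q}(B_r)$ with $\operatorname{div}\mathcal A(x,\nabla h)=0$. It satisfies $\int_{B_r}|\nabla h|^q\le C\mathcal E(r)$. The function $w=u-h$, extended by zero, satisfies $|w|\le C\mathcal I|\nabla w|$. By Fubini's theorem and Hölder's inequality,

$$\int_{B_r}|f||w|\le C\Lambda\int_{B_r}(\mathcal Ig)|\nabla w|\le C\Lambda\delta\,\varepsilon^{-1+1/q}\mathcal E(2r)\le C\mu\,\mathcal E(2r).$$

So $w$ is an admissible test function, and monotonicity gives

$$\int_{B_r}(|\nabla u|+|\nabla h|)^{q-2}|\nabla u-\nabla h|^2\le C\mu\,\mathcal E(2r).$$

Treating the cases $|\xi|\le2|\xi'|$ and $|\xi|>2|\xi'|$ separately shows that

$$|\xi|^q\le2^q|\xi'|^q+C(|\xi|+|\xi'|)^{q-2}|\xi-\xi'|^2 .$$

With (1.2), we conclude that

$$\mathcal E(\theta r)\le C(\theta^{n-q+q\nu}+\mu)\,\mathcal E(2r).$$

Choose $\theta$, and then $c$, so that the factor on the right is at most $(\theta/2)^{n-q+q\nu/2}$. Iteration and Morrey's Dirichlet growth theorem give $u\in C^{0,\nu/2}_{\rm loc}(B)$. ∎

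## 4. Proof of Theorem A

Let $\ell=n/s$, so that $s\ell=n>q$. Fix an open set $D\Subset\Omega$. By Proposition F, $G\in L^p(D)$ for some $p>q$.

For balls $B_r\subset D$, Jensen's inequality gives

$$\langle|u-\langle u\rangle_{B_r}|\rangle_{B_r}\le Cr^{-s}\sup_{|h|\le2r}\|u(\cdot+h)-u\|_{L^\ell(D)}.$$

By (1.3), the right side tends to $0$ as $r\to0$. By (1.4), Theorem B therefore applies on every sufficiently small ball in $D$. ∎

## 5. Proof of Theorem C

We use the following chain rule. If $v\in W^{1,2}_{\rm loc}$ is real-valued and $\Delta v\in L^1_{\rm loc}$, then

$$\Delta e^{iv}=e^{iv}(i\Delta v-|\nabla v|^2). \tag{5.1}$$

It follows by testing $\Delta v$ with $e^{iv}\varphi$, $\varphi\in C_c^\infty$. We take $z=e^{iv}$, where $-\Delta v=|\nabla v|^2$.

If $p\ge9/4$, then $v=(2-n)\log|x|$ has all the required properties.

Suppose $p<9/4$, and put $\sigma=2(p-2)\in(0,\frac12)$. It suffices to work in $\mathbb R^3$ and then add dummy variables.

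Let $\Sigma\subset[0,1]\times\{(0,0)\}$ be the standard two-piece Cantor set with ratio $2^{-1/(1-\sigma)}\in(\frac14,\frac12)$. Let $\mathfrak m$ be its natural probability measure, and let $d=\operatorname{dist}(\cdot,\Sigma)$. Generation $k$ consists of $2^k$ disjoint intervals of mass $2^{-k}$ and length $2^{-k/(1-\sigma)}$. Consequently, with absolute constants:

- $\mathfrak m(B_r(x))\le Cr^{1-\sigma}$ for all $x$ and $r$;
- $\mathfrak m(B_r(x))\ge cr^{1-\sigma}$ for $x\in\Sigma$ and $r\le1$;
- $|\{d<r\}|\le Cr^{2+\sigma}$ for $r\le1$.

Define

$$w(x)=\frac1\sigma+\int\frac{d\mathfrak m(y)}{|x-y|},\qquad v=\log w .$$

Then $|\nabla w|\le2\int_d^\infty\mathfrak m(B_r(x))r^{-3}dr\le Cd^{-1-\sigma}$. For $d\le\frac12$,

$$w\ge\frac1\sigma+c\int_{2d}^1r^{-1-\sigma}dr\ge\frac{c'}{\sigma}d^{-\sigma}.$$

For $d>\frac12$, the same lower bound follows from $w\ge1/\sigma$. Hence

$$|\nabla v|\le C\sigma/d .$$

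Off $\Sigma$, the function $w$ is harmonic, so $-\Delta v=|\nabla v|^2$ there. Since $p<2+\sigma$, both $v$ and $1/d$ lie in $L^p_{\rm loc}$. Take Lipschitz cutoffs that vanish on $\{d<r\}$ and equal $1$ on $\{d>2r\}$. Their Dirichlet energy is $O(r^\sigma)$. Letting $r\to0$ shows that $v\in W^{1,p}_{\rm loc}$ and that the equation holds across $\Sigma$.

Since $d\ge|(x_2,x_3)|$, we have $r\langle|\nabla z|\rangle_{B_r(x)}\le C_n\sigma$ for every ball. Finally, $v$ is continuous off $\Sigma$ and $v(0,t,0)\to\infty$ as $t\downarrow0$. So $z=e^{iv}$ is discontinuous at the origin. ∎

## 6. Proof of Theorem D and Corollary E

We may assume $S\ne\emptyset$.

**The building block.** Let $U$ be a smooth radial function with $\nabla U\ne0$ off the origin and $U=|x|^{2-n}$ for $|x|\ge\frac14$. The map

$$W(x)=A\,\big(U(x),\,U(x-e_1/2)\big)\in\mathbb R^2$$

has nowhere vanishing gradient. Choose the constant $A$ so that $|\nabla W|\ge2$ on $B_1$. Then $\Delta W\in C_c^\infty(B_1)$, and

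$$|W|\le C(1+|x|)^{2-n},\qquad|\nabla W|\le C(1+|x|)^{1-n}.$$

**The iteration.** Choose points $x_k\in B_1$ whose set of subsequential limits in $B_1$ is $S$. If $S$ is nowhere dense, choose them outside $S$ and put $d_k=\operatorname{dist}(x_k,S)>0$.

Starting from $v_0=0$, we define maps $\mathbb R^n\to\mathbb R^{n+2}$ by

$$v_k=v_{k-1}+w_k,\qquad w_k(x)=T_kW\big((x-x_k)/\rho_k\big).$$

The matrix $P_k=\nabla v_{k-1}(x_k)$ has rank at most $n$. So we can take $T_k:\mathbb R^2\to\mathbb R^{n+2}$ to be a linear isometry whose range is orthogonal to the range of $P_k$. In the Hilbert–Schmidt norm we then have $|P_k+\nabla w_k|\ge|P_k|$ everywhere.

With $\rho_0=1$, choose $\rho_k\le\rho_{k-1}/2$ so small that

$$|\nabla v_k|\ge|\nabla v_{k-1}|-2^{-k}\ \text{ on }\mathbb R^n,\qquad|\nabla v_k|\ge\rho_k^{-1}+1\ \text{ on }B_{\rho_k}(x_k). \tag{6.1}$$

If $S$ is nowhere dense, require also $\rho_k\le2^{-k}d_k$.

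To see that (6.1) can be achieved, fix a neighbourhood of $x_k$ on which $|\nabla v_{k-1}-P_k|\le2^{-k-1}$. On it, the first inequality holds for every $\rho_k$, by orthogonality. Outside it, $|\nabla w_k|\le C\rho_k^{n-2}|x-x_k|^{1-n}$ tends to zero uniformly as $\rho_k\to0$. The second inequality holds for small $\rho_k$ because $\nabla v_{k-1}$ is bounded.

**The limit.** For $2\le p<\infty$ and $0<s<1$, scaling gives

$$\|\nabla w_k\|_\infty=C\rho_k^{-1},\quad\|\nabla w_k\|_p=C_p\rho_k^{n/p-1},\quad\|w_k\|_{n/s}=C_s\rho_k^s,\quad\|\Delta w_k\|_1=C\rho_k^{n-2}.$$

All the constants are finite because $n\ge3$. Thus $v=\sum w_k$ converges in $W^{1,2}_{\rm loc}$, and $\Delta v=\sum\Delta w_k$ in $L^1$. By (6.1),

$$|\nabla v|\ge\rho_k^{-1}\quad\text{a.e. on }B_{\rho_k}(x_k). \tag{6.2}$$

**The equation.** Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Set

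$$R(x,t)=\sum_k\chi(\rho_k^2t)\,\Delta w_k(x).$$

The sum is locally finite in $t$, so $R$ is smooth. For $t\ge0$,

$$|R(x,t)|\le C\sum_{\rho_k^{-2}\le2t}\rho_k^{-2}\le Ct .$$

Since $\Delta w_k$ is supported in $B_{\rho_k}(x_k)$, (6.2) gives $\Delta v=R(x,|\nabla v|^2)$.

Put $u^l=e^{iv^l}$ for $1\le l\le n+2$. Then $|\nabla u^l|=|\nabla v^l|$, and by (5.1),

$$\Delta u^l=\vartheta(u^l)\big(iR^l(x,|\nabla u|^2)-|\nabla u^l|^2\big).$$

Here $\vartheta:\mathbb C\to\mathbb C$ is a fixed smooth bounded map equal to the identity on $\mathbb S^1$. This is a system (1.1) with smooth $Q$ and $\Lambda=C_n$.

**Property 1.** For a small constant $c>0$, the terms with $\rho_k^{-1}\le c\lambda$ contribute at most $\lambda/2$ to $|\nabla v|$. The gradients of the remaining terms have total $L^2$ norm at most $C\lambda^{1-n/2}$. Chebyshev's inequality gives $|\{|\nabla u|>\lambda\}|\le C\lambda^{-n}$. Moreover,

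$$\|u(\cdot+h)-u\|_{n/s}\le C_s\sum_k\min(\rho_k^s,|h|\rho_k^{s-1})\le C_s|h|^s .$$

**Property 2.** A small neighbourhood of a point of $B_1\setminus S$ meets only finitely many of the balls $B_{\rho_k}(x_k)$. There $\Delta v$ is smooth, and hence so are $v$ and $u$.

If $x\in S$, then (6.2) shows that $\nabla u$ is essentially unbounded near $x$. Since $u\in W^{1,5/2}$, Theorem B forces $[u]_B\ge c_n$ for every small ball $B$ centred at $x$. By (1.4), no representative of $u$ is continuous at $x$.

**Property 3.** Off $S$, (1.5) follows from smoothness. For $x\in S$, put $a_k(r)=r^{1-n/p}\|\nabla w_k\|_{L^p(B_r(x))}$.

- If $r\ge d_k/2$, then $a_k(r)\le C(\rho_k/d_k)^{n/p-1}\le C2^{-k(n/p-1)}$.
- If $r<d_k/2$, then $a_k(r)\le Cr\rho_k^{n-2}d_k^{1-n}\le C2^{-k(n-2)}$.

Each $a_k(r)$ tends to $0$ as $r\to0$. By dominated convergence, $\sum_ka_k(r)\to0$, which gives (1.5). This proves Theorem D. ∎

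**Proof of Corollary E.** Part (a) is a special case of Theorem A.

For (b), the singular set is the complement of the largest open set on which $u$ is regular. Theorem D realizes every relatively closed nowhere dense set.

Conversely, suppose (1.5) holds. Fix a closed ball $\overline B\subset B_1$ and $\varepsilon>0$. For large $j$, the sets

$$\Big\{x\in\overline B:\ r^{p-n}\int_{B_r(x)}|\nabla u|^p\le\varepsilon\ \text{ for all }r\le1/j\Big\}$$

are closed, and together they cover $\overline B$. By Baire's theorem, one of them contains a ball $B'$ of radius less than $1/j$. By (1.4) and Hölder's inequality, $[u]_{B'}\le C\varepsilon^{1/p}$. For small $\varepsilon$, Theorem B shows that $u$ is regular in $B'$. So the singular set is nowhere dense.

If the limit in (1.5) is locally uniform, the same bound holds on a small ball around every point, and $u$ is regular everywhere. ∎
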